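\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{\bf Remark}
\newtheorem{example}[prop]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Prescribing almost all eigenvalues\\ of the Laplace operator on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} {\small We study which infinite sequences occur in the spectrum of
a compact surface with a continuous Riemannian metric. Let a sequence obey the Weyl law with a
power remainder, and let its gaps be bounded below by a negative power of the index. We show that
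an arbitrarily small continuous conformal change makes the spectrum of any given surface of the
appropriate area coincide with this sequence outside a set of density zero. In particular, any two
surfaces of equal area become isospectral up to density zero after such changes. As an application,
we determine all limiting level spacing distributions of continuous metrics.}

\section{Introduction}

The eigenvalues of the Laplace operator on a compact surface describe the frequencies of a
membrane and the energy levels of a quantum particle confined to a curved film. A conformal change
of the metric leads to the equation
\begin{equation}\label{memb}
-\Delta u=\lambda\rho u ,
\end{equation}
in which $\rho$ can be read as a mass density or as the square of a refractive index. Since the work
of Kac \cite{Kac} and of McKean and Singer \cite{MS}, much has been learned about the information
contained in the spectrum. For a smooth closed surface it includes the area and the Euler
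characteristic. Far less is known about the opposite question: which sequences can be
produced by a suitable choice of the metric?

In one dimension this question is well understood \cite{Borg,PT}. In higher dimensions, Colin de
Verdi\`ere \cite{CdV} showed how to prescribe finitely many eigenvalues, and Lohkamp \cite{Loh}
prescribed the volume as well, in dimension at least three. Infinite bounded parts of the spectrum
can be prescribed for Neumann Laplacians on irregular domains \cite{HSS,HKP}, where the resolvent is
no longer compact. There are also existence theorems for perturbations of certain powers of the
Laplacian on rectangles and boxes \cite{SDP,SZ}. We know of no result which allows one to prescribe a
positive proportion of the eigenvalues of a compact Riemannian surface.

Two other problems are tied to this one. Yau \cite[Problem~68]{Yau} asked, for planar domains,
whether two spectra must be equal if they agree with finitely many exceptions, or with exceptions of
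density zero. Recent work on the first question can be found in \cite{AP}. For the second one, special
examples among closed manifolds can be read off from the explicit spectra of Heisenberg manifolds
\cite{GW}, but they give no idea of how much geometry survives when a set of density zero is ignored.
The other problem concerns the spacings between consecutive eigenvalues. They are expected to follow
the Poisson law for generic integrable systems \cite{BT} and the laws of random matrix theory for
chaotic ones \cite{BGS}. Pair correlations have been computed for flat tori \cite{Sar,EMM}, but to our
knowledge no surface with a random matrix spacing law has been exhibited.

Our goal is to treat these questions for continuous metrics on surfaces. We prove that every
sequence which satisfies the Weyl law with a power remainder, and whose gaps are at least polynomial
in size, is a spectrum up to density zero. The metric can be taken conformal and uniformly close to
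any given metric of the right area (Theorem~\ref{main}). Thus, in this class, the spectrum modulo
density zero carries no information on the topology or on the conformal structure
(Theorem~\ref{iso}). We also show that a probability measure is a limiting spacing distribution if and
only if its mean does not exceed one (Theorem~\ref{spacing}). The questions for smooth metrics and
for homogeneous planar membranes are not settled here; see Remark~\ref{limits}.

The proof starts from a background density which is locally close to the form $a(x)+b(y)$ and
confines high frequency waves to small squares. The confinement is due to Bragg reflection; related
uses of oscillating continuous coefficients go back to \cite{CDS,CZ}. We then move the confined levels
by small, nearly point-like masses. The main point is that the levels can be moved independently.
For this we construct a system biorthogonal to the squares of the eigenfunctions out of the
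on-diagonal values of one-dimensional Green functions. This extends to the separated equation
\eqref{memb} a classical device of Sturm--Liouville theory \cite{Borg,PT}. We also use the method of
Combes and Thomas \cite{CT}, and a bound on the probability of close eigenvalues in the spirit of
\cite{Min,DE}.

The results seem to be new already for the sphere and for an inhomogeneous circular membrane.

\section{Definitions and preliminaries}

Let $M$ be a compact connected surface with a smooth Riemannian metric $g$ of area $A$. If the
boundary of $M$ is not empty, we assume it smooth and impose the Dirichlet condition. For a positive
continuous function $w$ on $M$, the eigenvalues $\lambda_1\le\lambda_2\le\dots$ of the metric $wg$ are
the min-max values of $\int|du|_g^2\,dA_g\big/\int wu^2\,dA_g$. The non-zero ones satisfy
\begin{equation}\label{minmax}
|\log\lambda_n(wg)-\log\lambda_n(w'g)|\le\|\log (w/w')\|_\infty .
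\end{equation}
By uniform approximation, the Weyl law $\lambda_n\sim4\pi n/\mathrm{Area}$ holds for all continuous
metrics.

A real sequence $(\mu_n)$ will be called \emph{admissible} if, for some $\theta,K,c_0>0$,
\begin{equation}\label{adm}
\mu_n=\frac{4\pi n}{A}+O(n^{1-\theta}),\qquad \mu_{n+1}-\mu_n\ge c_0n^{-K}.
\end{equation}
We may and do assume $\theta\le1/4$. Two non-decreasing sequences \emph{agree up to density zero} if
they become identical after deleting from each of them a subsequence whose set of indices has natural
density zero.

\begin{example}[\textbf{Admissible sequences}]\label{ex-adm}
The arithmetic progression $4\pi n/A$ is admissible. So is the Dirichlet spectrum of a rectangle of
area $A$ with side ratio $2^{1/4}$. Indeed, its eigenvalues are proportional to $j^2+\sqrt2\,k^2$, the
Weyl remainder is $O(n^{1/2})$, and the Liouville inequality gives \eqref{adm} with $K=1$.
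\end{example}

Up to a null set, $M$ is a finite disjoint union of small open sets carrying isothermal coordinates.
After dilating and translating these coordinates, we can identify an open subset of full measure in
the interior of $M$ with an open set $\Omega\subset(0,W)^2$, so that
\[
g=m(x,y)(dx^2+dy^2),\qquad m\in C^\infty(\Omega),\qquad 4/3<m<5/3 .
\]
We will consider densities $\rho=m+v$, where $|v|\le 1/100$ and $v$ belongs to the space
$C_0(\Omega)$ of continuous functions tending to zero at $\partial\Omega$. Each of them defines a
continuous metric $(\rho/m)g$ on $M$, and the eigenvalue equation in $\Omega$ is \eqref{memb}.

Our estimates involve a large integer $J$ and the numbers
\[
T=T_J=4^J,\qquad L=L_J=J^{64},\qquad R=R_J=T/L .
\]
All statements are made for sufficiently large $J$. The letter $C$ denotes constants independent of
$J$; before Section~\ref{sec-con} they are absolute. Note that $e^{-J^3}$ and $1/(2J)!$ are smaller than
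any fixed power of $1/T$. We write $\|\cdot\|$ for $L^2$-norms.

Let $Q_0=(0,1)^2$. A \emph{separable density} is a function $r(x,y)=a(x)+b(y)$, where $a,b$ are
continuous on $[0,1]$, $|a|,|b|\le2$, and $1\le r\le2$. Denote by $\kappa_1\le\kappa_2\le\dots$ the
eigenvalues of the Dirichlet operator $H=-r^{-1}\Delta$ in $L^2(Q_0,r)$. At most $C\kappa$ of them are
below $\kappa$. Expansion in a sine series gives, on the domain of $H$,
\begin{equation}\label{agmon}
\|u\|_\infty^2\le C\|u\|\,\|\Delta u\|\le C\|\Delta u\|^2 .
\end{equation}
The operator $\Delta+\kappa r$ is a sum of two one-dimensional operators. Hence its kernel has a basis
of products $X(x)Y(y)$, where $X,Y$ vanish at $0,1$ and
\begin{equation}\label{sep}
X''+(\kappa a+s)X=0,\qquad Y''+(\kappa b-s)Y=0 .
\end{equation}
Products with the same $\kappa$ and different $s$ are orthogonal in $L^2(Q_0,r)$, since both pairs of
factors are orthogonal. Integrating \eqref{sep} against $X$ and $Y$ we get $|s|\le2\kappa$. Therefore
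\begin{equation}\label{C2}
\|X\|_{C^2}\le T^C\|X\|,\qquad \|Y\|_{C^2}\le T^C\|Y\|\qquad\text{if }\kappa\le2T^2 .
\end{equation}

The background density will be built from two kinds of functions. The first kind reflects all waves
in a given range of frequencies.

\begin{lemma}[\textbf{Weak mirrors}]\label{mirror}
For every small $\delta>0$ there is $f_\delta\in C_c^\infty(0,\delta^{-9})$ with $|f_\delta|\le\delta$
and the following property. If $1\le\lambda\le4$, $s\le16$, and $q$ is continuous with
$|q|\le\delta^4$, then every real solution of $X''+(\lambda f_\delta+s+q)X=0$ on $[0,\delta^{-9}]$
satisfies
\[
\min\big(|X|+|X'|\big)\le e^{-1/\delta}\max\big(|X|+|X'|\big).
\]
\end{lemma}

The proof is given in Appendix~\ref{app-a}. The second kind removes degeneracies. Fix a non-zero
$e\in C_c^\infty(-\frac12,\frac12)$ with $0\le e\le1$. The \emph{bumps of step} $h$, where $1/h$ is an
integer, are the functions
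\[
T^{-1}e\big(T(x/h-t-\tfrac12)\big),\qquad t=0,\dots,1/h-1 .
\]
Given positive integers $\gamma_1,\gamma_2$, a \emph{random comb} is the linear combination of all
bumps of steps $T^{-\gamma_1}$ and $T^{-\gamma_2}$ with independent coefficients, uniformly distributed
in $[0,1]$. It is bounded by $2/T$, and its support has measure at most $2/T$.

\begin{lemma}[\textbf{Splitting of the eigenvalues}]\label{split}
There are positive integers $\gamma_1,\gamma_2,\gamma$ with the following property. Let $a,b$ be
obtained from two fixed functions by adding independent random combs, and let $r=a(x)+b(y)$ be a
separable density for all values of the coefficients. Then, with probability at least $1-1/T$,
\begin{equation}\label{gap}
\kappa_{j+1}-\kappa_j\ge T^{-\gamma}\quad\text{whenever }\kappa_j\le T^2 .
\end{equation}
\end{lemma}

This is proved in Appendix~\ref{app-b}. We fix these three integers and call a separable density
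\emph{split} if it satisfies \eqref{gap}.

\section{Independent variation of the eigenvalues}

In this section $r$ is split. Its eigenfunctions with $\kappa_\alpha\le T^2$ are then products
$\phi_\alpha=X_\alpha Y_\alpha$, with separation constants $s_\alpha$. We take them real, with
$\int r\phi_\alpha^2=1$. A perturbation $v$ of the density changes $\log\kappa_\alpha$ by
$-\int v\phi_\alpha^2$ to first order, so we need the linear independence of the squares
$\phi_\alpha^2$ in a quantitative form.

\begin{lemma}[\textbf{Green functions on the diagonal}]\label{green}
Let $XY$ be an eigenfunction with $\kappa\le T^2$, and put $\mathcal D=d^2/dx^2+\kappa a+s$.

\textup{(A)} For every $u\in H^1_0(0,1)$ there is a number $c$ such that
$\|u-cX\|_\infty\le T^C\|\mathcal Du\|_{H^{-1}}$.

\textup{(B)} There is a solution of $\mathcal D\tilde X=0$ with $X\tilde X'-X'\tilde X=1$ such that
$G=X\tilde X$ satisfies $|G|+|G'|\le T^C$.

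\noindent The same assertions hold for $Y$.
\end{lemma}

\begin{proof}
(A) Let $X_1\perp X$ be a Dirichlet eigenfunction of $\mathcal D$ with eigenvalue $\sigma$, and assume
$\|X_1\|=\|Y\|=1$. The distance from $X_1Y$ to the span of $XY$ in $L^2(Q_0,r)$ is at least $1$, while
the norm of $(H-\kappa)X_1Y$ in this space is at most $|\sigma|$. Hence $|\sigma|\ge T^{-\gamma}$ by
\eqref{gap}. It follows that the reduced resolvent of $\mathcal D$ maps $H^{-1}$ to $H^1_0$ with norm
at most $T^C$, which gives (A).

(B) Normalize $X$ by $X(x_0)=\max|X|=1$, and take $\tilde X(x_0)=0$, $\tilde X'(x_0)=1$. Fix
$x_1\in(x_0,1)$ and let $u$ be the Green function of the interval $(x_0,1)$ with pole at $x_1$:
\[
u(x)=\tilde X\big(\min(x,x_1)\big)X\big(\max(x,x_1)\big)\quad (x\ge x_0),\qquad u(x)=0\quad(x<x_0).
\]
Then $u\in H^1_0$ and $\mathcal Du=X(x_1)\delta_{x_0}-\delta_{x_1}$. By (A), $\|u-cX\|_\infty\le T^C$.
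Evaluating at $x_0$ we find $|c|\le T^C$, so that $|u|\le T^C$. Now $u''$ is a measure of total
variation at most $T^C$, whence $|u'|\le T^C$. It remains to note that $G(x_1)=u(x_1)$ and
$G'(x_1)=u'(x_1-0)+u'(x_1+0)$. The case $x_1<x_0$ is symmetric.
\end{proof}

\begin{prop}[\textbf{Independence of the squared eigenfunctions}]\label{indep}
For every sum $f=\sum c_\beta\phi_\beta^2$ over $\kappa_\beta\le T^2$ one has
$\max|c_\beta|\le T^C\|f\|_\infty$.
\end{prop}

\begin{proof}
Fix $\alpha$, take $G=X_\alpha\tilde X_\alpha$ and $\Gamma=Y_\alpha\tilde Y_\alpha$ from
Lemma~\ref{green}, and consider the functional
\[
I(f)=\int_{Q_0}r\,\big(G(x)\partial_x-G'(x)\big)\big(\Gamma(y)\partial_y-\Gamma'(y)\big)f\,dx\,dy .
\]
We have $I(\phi_\beta^2)=\int r\,w_1(x)w_2(y)\,dx\,dy$, where
\[
w_1=G\,(X_\beta^2)'-G'X_\beta^2,\qquad w_2=\Gamma\,(Y_\beta^2)'-\Gamma'Y_\beta^2 .
\]
If $\beta=\alpha$, then $w_1=-X_\alpha^2$ and $w_2=-Y_\alpha^2$, so $I(\phi_\alpha^2)=1$. Let
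$\beta\ne\alpha$, and put $k=\kappa_\beta-\kappa_\alpha\ne0$, $\sigma=s_\beta-s_\alpha$. By \eqref{sep},
\[
\Big[\big(X_\beta'X_\alpha-X_\beta X_\alpha'\big)
\big(X_\beta'\tilde X_\alpha-X_\beta\tilde X_\alpha'\big)\Big]'=-(ka+\sigma)\,w_1 .
\]
The first factor in the brackets vanishes at $0$ and $1$. Hence $k\int aw_1=-\sigma\int w_1$, and in
the same way $k\int bw_2=\sigma\int w_2$. Therefore
\[
kI(\phi_\beta^2)=k\int aw_1\int w_2+k\int w_1\int bw_2=0 .
\]
Thus $c_\alpha=I(f)$.

By \eqref{C2}, the functions $f_x,f_y,f_{xy}$ have Lipschitz constants at most $T^C\max|c_\beta|$.
Replacing them by difference quotients of step $h\le 1/2$, we obtain
\[
|c_\alpha|\le T^C\big(h^{-2}\|f\|_\infty+h\max|c_\beta|\big).
\]
It suffices to take for $h$ a large enough power of $1/T$.
\end{proof}

The next lemma shows that few point masses are enough to move the eigenvalues. Moreover, each extra
linear condition on the masses costs only one eigenvalue.

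\begin{lemma}[\textbf{Control by point masses}]\label{points}
Let $\cS$ be a set of indices with $\kappa_\alpha\le R^2$, and let $\mathcal E$ be a space of continuous
functions on $Q_0$ of dimension $p$. There exist a set $Z\subset Q_0$ of at most $CR^2$ points, a
subset $\cS'\subset\cS$ with $\#(\cS\setminus\cS')\le p$, and signed measures $\nu_\alpha$ on $Z$,
$\alpha\in\cS'$, such that
\[
\int\phi_\beta^2\,d\nu_\alpha=\delta_{\alpha\beta}\quad(\beta\in\cS'),\qquad
\int f\,d\nu_\alpha=0\quad(f\in\mathcal E).
\]
The total variation of $\nu_\alpha$ is at most $T^C$, and the distance from $Z$ to $\partial Q_0$ is at
least $T^{-C}$.
\end{lemma}

\begin{proof}
Let $N=\#\cS$. We use Fekete points: choose $N$ points $z$ maximizing $|\det\Phi|$, where
$\Phi=(\phi_\alpha^2(z))$, and let $Z$ be their set. By Cramer's rule, $\|f\|_\infty\le N\max_Z|f|$ on
the span of the squares $\phi_\alpha^2$, $\alpha\in\cS$. Proposition~\ref{indep} then bounds the entries
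of $\Phi^{-1}$ by $T^C$. These entries define measures $\nu^0_\alpha$ on $Z$ with
$\int\phi_\beta^2\,d\nu_\alpha^0=\delta_{\alpha\beta}$. The same bound shows that at each $z\in Z$ some
$\phi_\alpha^2$ exceeds $T^{-C}$, and \eqref{C2} gives the distance to the boundary.

Let $u_\alpha\in\mathcal E^*$ be the restriction of $\nu_\alpha^0$. Among these vectors choose a basis
$(u_\beta)_{\beta\in\mathcal B}$ of their span having maximal volume. Then $\#\mathcal B\le p$, and
$u_\alpha=\sum_{\beta\in\mathcal B}c_{\alpha\beta}u_\beta$ with $|c_{\alpha\beta}|\le1$. Put
$\cS'=\cS\setminus\mathcal B$ and
$\nu_\alpha=\nu^0_\alpha-\sum_{\beta\in\mathcal B}c_{\alpha\beta}\nu_\beta^0$.
\end{proof}

We will use the space $\mathcal E$ to protect the eigenvalues adjusted at larger scales. Its dimension
can be kept small for the following reason.

\begin{lemma}[\textbf{Eigenfunctions below the wavelength}]\label{taylor}
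Let $Q'\subset Q_0$ be a square with sides parallel to the axes and of length at most $1/T$, and let
$n\ge1$. There is a space of continuous functions on $Q'$, of dimension at most $16n^8$, which contains
every $\phi_\alpha^2|_{Q'}$ with $\kappa_\alpha\le R^2$ up to a uniform error $T^C/(2n)!$.
\end{lemma}

\begin{proof}
Solve \eqref{sep} by successive approximations on a side of $Q'$. The $d$-th term of the series for $X$
is at most $T^C(4R^2/T^2)^d/(2d)!\le T^C/(2d)!$. It is linear in the two Cauchy data and is a
homogeneous polynomial of degree $d$ in $(\kappa,s)$, whose coefficients are functions independent of
$\alpha$. Hence the sum of the terms with $d<n$ lies in a fixed space of dimension at most $2n^2$. The
same is true for $Y$, and we multiply four such sums.
\end{proof}

\section{Localization of the eigenfunctions}

A split density will be called a \emph{model} if every normalized eigenfunction with
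$L^2/2\le\kappa\le2R^2$ has $L^2$-norm at most $e^{-J^3}$ outside some square of side $J^{-10}$. We fix
such a square for each of them. The eigenfunction is called \emph{inner} if $L^2\le\kappa\le R^2$ and
its square is at distance more than $2/J$ from $\partial Q_0$.

By \eqref{agmon}, $\sum_{\kappa_\alpha\le\kappa}\phi_\alpha^2\le C\kappa$ pointwise. Integrating over the
boundary layer of width $3/J$, we see that for $L^2\le\kappa\le R^2$
\begin{equation}\label{noninner}
\#\{\alpha:\ L^2\le\kappa_\alpha\le\kappa,\ \phi_\alpha\text{ is not inner}\}\le C\kappa/J .
\end{equation}

Let $P=P_J$ and $D=D_J$ be the smallest powers of two not less than $J^{11}$ and $J^{15}$,
respectively. The intervals
\[
\Big(\frac tP+\frac1{PD},\ \frac tP+\frac2{PD}\Big),\qquad t=0,\dots,P-1,
\]
will be called \emph{slots}. Put $\delta=J^{-4}$ and place side by side the functions $f_\delta(kx)$,
where $k$ runs over the powers of two in $[L/3,T]$. The total length needed is at most
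$6J^{36}/L<1/(PD)$. So we obtain a smooth function, bounded by $J^{-4}$, whose support fits into a slot.
We call it the \emph{mirror}.

\begin{lemma}[\textbf{Mirrors produce localization}]\label{loc}
Let $r=a+b$ be split. Assume that on every slot each of the functions $a,b$ differs by at most
$J^{-17}$ from the sum of the mirror and a constant of modulus at most $2$. Then $r$ is a model.
\end{lemma}

\begin{proof}
Let $XY$ be an eigenfunction with $L^2/2\le\kappa\le2R^2$ and $\|X\|=1$. Choose a power of two $k$ with
$1\le\kappa/k^2<4$. In the variable $kx$, equation \eqref{sep} has on the corresponding part of the
mirror the form required in Lemma~\ref{mirror}. Hence the $t$-th slot contains a point $x_t\ge1/T$ with
$|X(x_t)|+|X'(x_t)|\le T^Ce^{-J^4}$.

Apply Lemma~\ref{green}(A) to the function equal to $X(x)-X(x_t)x/x_t$ for $x<x_t$ and to zero for
$x>x_t$. We find that $X\mathbf 1_{(0,x_t)}$ is within $T^Ce^{-J^4}$ of a multiple of $X$. Therefore
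the norm of $X$ on one of the two sides of $x_t$ is at most $T^Ce^{-J^4}$. This holds for all $t$. So, up
to an error of this size, $X$ is supported in one of the intervals into which the points $x_t$ divide
$(0,1)$. These have length at most $2/P\le J^{-10}$. The same applies to $Y$.
\end{proof}

\begin{lemma}[\textbf{Stability under non-separable perturbations}]\label{stab}
There is a constant $C_1$ with the following property. Let $r$ be a model and $\phi=\phi_j$ an inner
eigenfunction, and let $\|\rho-r\|_\infty\le\eps\le T^{-C_1}$. Then the $j$-th Dirichlet eigenvalue
$z$ of $-\rho^{-1}\Delta$ in $Q_0$ is simple, and its eigenfunction $\psi$, with $\int\rho\psi^2=1$ and a
suitable sign, satisfies $\|\psi-\phi\|_\infty\le T^C\eps$. Moreover, there is
$\chi\in C_c^\infty(Q_0)$ such that
\begin{equation}\label{quasi}
\|\psi-\chi\psi\|_\infty+\|(\Delta+z\rho)(\chi\psi)\|\le e^{-J^3/5}.
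\end{equation}
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_j$. By the min-max principle, $z$ is simple and $|z-\kappa|\le T^{-\gamma}/2$. We
have
\[
(H-z)\psi=z\,r^{-1}(\rho-r)\psi .
\]
Let $u$ and $f$ be the components of $\psi$ and of the right-hand side orthogonal to $\phi$ in
$L^2(Q_0,r)$. Then $(H-z)u=f$, and $\|u\|\le T^C\eps$ by \eqref{gap}. This gives
$\|\psi-\phi\|+\|\Delta(\psi-\phi)\|\le T^C\eps$, and \eqref{agmon} gives the uniform bound.

Take a function $\eta$ with $0\le\eta\le J^3/4$ and $|\nabla\eta|\le J^4$, equal to $J^3/4$ within
distance $1/J$ of $\partial Q_0$ and to zero at distance more than $2/J$. Then $\|e^\eta\phi\|\le C$.
Let $\Pi$ be the spectral projection of $H$ for $[\kappa/2,2\kappa]$. We claim that
\begin{equation}\label{proj}
\|e^\eta\Pi e^{-\eta}-\Pi\|\le CJ^{-6}.
\end{equation}
Divide $Q_0$ into squares of side $J^{-10}$, and group the eigenfunctions $\phi_\beta$ in the range of
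$\Pi$ so that each group is concentrated in one of these squares, tripled. Let $\eta_\beta$ be the value
of $\eta$ at the center of that square. Define maps from $\ell^2$ to $L^2(Q_0,r)$ by
\[
Ec=\sum c_\beta\phi_\beta,\qquad E_\pm c=\sum c_\beta e^{\pm(\eta-\eta_\beta)}\phi_\beta .
\]
Then $\Pi=EE^*$ and $e^\eta\Pi e^{-\eta}=E_+E_-^*$. The factor $e^{\pm(\eta-\eta_\beta)}-1$ is common to
a whole group, and it is $O(J^{-6})$ on the tripled square. These squares have bounded overlap, and the
contribution from their complements is at most $T^Ce^{J^3/4-J^3}$. Hence $\|E_\pm-E\|\le CJ^{-6}$, and
\eqref{proj} follows.

The operator $H_1=H-z+\kappa\Pi$ maps $H^1_0(Q_0)$, with the norm
$(\|\nabla u\|^2+\kappa\|u\|^2)^{1/2}$, onto its dual, and the inverse has norm at most $C$. Conjugation
by $e^\eta$ changes $H_1$ by at most $C(J^4/L+J^{-6})$ in the corresponding operator norm. Since
$H_1u=f+\kappa\Pi u$, we obtain
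\[
\|e^\eta u\|\le C\big(\|e^\eta f\|+\|e^\eta\Pi u\|\big).
\]
Further, $\Pi u=\sum_{\beta\ne j}(\kappa_\beta-z)^{-1}\langle f,\phi_\beta\rangle\phi_\beta$, and
$\|e^\eta\phi_\beta\|\,\|e^{-\eta}\phi_\beta\|\le C$ for each term. By \eqref{gap},
$\|e^\eta\Pi u\|\le T^C\|e^\eta f\|$. Consequently,
\[
\|e^\eta\psi\|\le C+T^C\eps\|e^\eta\psi\| ,
\]
and $\|e^\eta\psi\|\le C$ if $C_1$ is large.

Thus the norm of $\psi$ in the layer of width $1/J$ is at most $Ce^{-J^3/4}$. By the Caccioppoli
inequality, the norm of $\nabla\psi$ in the layer of width $1/(2J)$ is at most $T^Ce^{-J^3/4}$. Take
$\chi$ equal to $1$ outside the latter layer, with $\|\chi\|_{C^2}\le CJ^2$. This bounds the second term
in \eqref{quasi}, and \eqref{agmon} applied to $(1-\chi)\psi$ bounds the first one.
\end{proof}

\section{Construction of the metric}\label{sec-con}

Fix an admissible sequence $(\mu_n)$ and put $\eps_J=2^{-\theta J^2/4}$. This number is smaller than any
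fixed power of $1/T_J$, and any fixed power of it is larger than $e^{-J^3/10}$. The construction proceeds
in stages $J\ge J_0$, where $J_0$ is large in terms of $M$, $g$, $\Omega$ and the constants in
\eqref{adm}.

The integers $\ell=J^2+p$, $0\le p<J$, are the \emph{levels} of stage $J$. To each of them we attach the
strip $S_\ell=\{pW/J\le x<(p+1)W/J\}$. A point $z\in\Omega$ lies in exactly one strip of stage $J$, and
the level $\ell_J(z)$ of that strip satisfies
\begin{equation}\label{levels}
2J+1\le\ell_{J+1}(z)-\ell_J(z)\le2J+2 .
\end{equation}
A \emph{cell} of level $\ell$ is an open dyadic square of side $2^{-\ell}$ whose closure lies in
$\Omega\cap S_\ell$. We identify it with $Q_0$ by a dilation and apply the previous sections with the
parameter $J$ of its stage. The cell will be responsible for the energies in $[4^\ell L^2,4^\ell R^2]$.
These ranges leave gaps between consecutive stages. The purpose of the strips is to put the gaps at
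different energies in different parts of the surface.

Cells of the same stage are disjoint. Cells of stages $i<J$ are disjoint or nested, and in the latter
case the ratio of their sides is at most $2^{i-J}/T_i$, by \eqref{levels}.

We first define the background. Dilate the slots of stage $J$ by $2^{-\ell}$ and repeat them with period
$2^{-\ell}$ along the real line. This gives the \emph{slots of level} $\ell$. They are dyadic intervals,
so any two slots are nested or disjoint. A slot of stage $J$ is left empty if it lies in a slot of a
lower level whose stage $J'$ satisfies $(J')^{10}>J$. Every other slot receives the dilated mirror of
its stage. Let $a_\ell$ be the sum of the mirrors of level $\ell$ and of a random comb, dilated by
$2^{-\ell}$ and extended periodically. Define $b_\ell$ in the same way, all combs being independent.
Choose $\chi_J\in C_c^\infty(\Omega)$, $0\le\chi_J\le1$, equal to $1$ at distance at least $1/J$ from
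$\partial\Omega$, and set
\begin{equation}\label{back}
v_*=\sum_{J\ge J_0}\chi_J\sum_{\ell\text{ of stage }J}\big(a_\ell(x)+b_\ell(y)\big).
\end{equation}
The series converges uniformly, $v_*\in C_0(\Omega)$, and $\|v_*\|_\infty\le CJ_0^{-2}$.

For a level $\ell$, repeat this construction using only the levels greater than $\ell/2$ and no
cut-offs. Denote the resulting sum by $\bar a_\ell(x)+\bar b_\ell(y)$. Both terms have period
$\pi_\ell=2^{-\lfloor\ell/2\rfloor}$ and tend to zero uniformly as $\ell\to\infty$. For a dyadic square
$Q$ of side $2^{-\ell}$ and $c\in[5/4,7/4]$, the function
\[
r_{Q,c}=\big(c+\bar a_\ell(x)+\bar b_\ell(y)\big)\big|_Q
\]
is a separable density. It depends only on $c$ and on the position of $Q$ modulo $\pi_\ell\ZZ^2$, which
we call the \emph{type} of $Q$.

\begin{lemma}[\textbf{Most types give models}]\label{most}
For almost every choice of the combs, the average over the types of level $\ell$ of the measure of
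$\{c:\ r_{Q,c}\text{ is not a model}\}$ tends to zero as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Condition on the combs of all levels other than $\ell$. By Lemma~\ref{split}, $r_{Q,c}$ fails to be split
with probability at most $1/T$. The sum of $1/T$ over all levels is finite. By the Fubini theorem, the
assertion holds with ``split'' in place of ``a model''.

Let $d_\ell=2^{-\ell}/P$ be the period of the slots of level $\ell$, and $w_\ell=d_\ell/D$ their length.
If $\ell'<\ell$ and $w_{\ell'}<d_\ell$, then each slot of level $\ell'$ lies in an interval
$(td_\ell+2w_\ell,(t+1)d_\ell)$ and meets no slot of level $\ell$. Exclude the types for which a
projection of $Q$ meets a slot of a level $\ell'\in(\ell/2,\ell)$ with $w_{\ell'}\ge d_\ell$. Such a slot
meets dyadic intervals of length $2^{-\ell}$ of total length at most $Pw_{\ell'}$, and there are at most
$J^2$ such levels. So the proportion of excluded types is at most $CJ^2P/D\le CJ^{-2}$.

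For the remaining types, all slots of level $\ell$ in the projections of $Q$ carry their mirrors. The
only other mirrors meeting these slots have stages at least $J^{10}$, and their sum is $O(J^{-20})$. The
sum of the combs of levels above $\ell/2$ is exponentially small in $J$. Now apply Lemma~\ref{loc}.
\end{proof}

We fix such a choice of the combs. Take $q_1\in C_c^\infty(\Omega)$ with $\int q_1=1$, independently of
$J_0$. Take also a smooth $q_2\in C_0(\Omega)$ with $\int q_2=0$ and $\partial_y^2q_2\ne0$ almost
everywhere. For instance, $q_2$ can be a sum of small odd bump functions on the Whitney squares of
$\Omega$, each analytic inside its square. The initial density is
\[
\rho_{J_0-1}=m-q_1\int v_*+\tau q_2+v_* .
\]
It has area $A$. We choose a small $\tau$ so that, for every $i$, the smooth function obtained from
$\rho_{J_0-1}$ by omitting from the last term the stages greater than $i$ has $\partial_y^2\ne0$ almost
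everywhere. Only countably many $\tau$ are excluded, since for different $\tau$ the zero sets are
disjoint up to null sets.

We now define $\rho_J=\rho_{J-1}+v_J$ inductively, where $v_J$ is piecewise linear, has compact support
in $\Omega$, and satisfies
\begin{equation}\label{vJ}
\int v_J=0,\qquad\|v_J\|_\infty\le J^2\eps_J^2 .
\end{equation}
Note that $\sum_{J\ge i}J^2\eps_J^2\le\eps_i$. Divide the energy axis into the \emph{bins}
$[n^{2/\theta},(n+1)^{2/\theta})$. A bin $I$ at energy $E$ has length comparable to $E^{1-\theta/2}$, so
by \eqref{adm}
\begin{equation}\label{bin}
\#\{n:\ \mu_n\in I\}=\big(1+o(1)\big)\frac{A|I|}{4\pi}.
\end{equation}
Fix an integer $B$ with $\theta B^2\ge16(K+3)$, and a large absolute constant $\gamma'\ge2$, to be
specified in Lemma~\ref{correct}. Stage $J$ consists of four steps.

\emph{Step 1: active cells.} Certain cells of each stage $i<J$ have been declared active and given
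control points. The \emph{$J$-disc} of a control point of stage $i\le J$ is the disc around it whose
radius, in the coordinates of its cell, is $T_i^{-\gamma'}/J$. A cell $Q$ of stage $J$ is \emph{active}
if it meets no $J$-disc of an earlier control point and $\rho_{J-1}|_Q$ is within $\eps_J$ of a model
in the uniform norm. Fix one such model.

For every earlier active cell containing $Q$, take the space given by Lemma~\ref{taylor} for its model,
with $Q'=Q$ and $n=J$. Let $\mathcal E$ be spanned by these spaces and by the constants; then
$\dim\mathcal E\le J^{10}$. Apply Lemma~\ref{points} to $\mathcal E$ and to the set $\cS$ of inner
eigenfunctions of the model of $Q$. The points of $Z$ are the \emph{control points} of $Q$, and the
elements of $\cS'$ are its \emph{candidates}. For large $\gamma'$ the discs of these points lie in $Q$.

All later densities $\rho$ stay within $2\eps_J$ of the model on $Q$, so Lemma~\ref{stab} applies to
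them. For a candidate $\alpha$ it gives a simple Dirichlet eigenvalue $\Lambda_\alpha(\rho)=4^\ell z$ of
the cell and an eigenfunction $\psi_\alpha$.

\emph{Step 2: labels.} Go through the new candidates in any order. If the bin containing
$\Lambda_\alpha(\rho_{J-1})$ contains a term of $(\mu_n)$ not used so far, assign one such term to
$\alpha$, denote it by $\mu_\alpha$, and call $\alpha$ a \emph{label}. Put $d_\alpha=\mu_\alpha^{-K-1}$.
By \eqref{adm}, the intervals $(\mu_\alpha-d_\alpha,\mu_\alpha+d_\alpha)$ of different labels are
disjoint. For a new label we have $4^{J^2}\le\mu_\alpha\le4^{J^2+3J}$ and
\begin{equation}\label{new}
\big|\log\big(\Lambda_\alpha(\rho_{J-1})/\mu_\alpha\big)\big|\le C\eps_J^4 .
\end{equation}

\emph{Step 3: passage to the eigenvalues of $M$.} If $J=Bi$ with an integer $i\ge J_0$, we test the labels
of stage $i$. By Step~4 of the previous stage they satisfy $\Lambda_\alpha(\rho_{J-1})=\mu_\alpha$. By
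\eqref{quasi}, the surface with density $\rho_{J-1}$ has an eigenvalue within $e^{-i^3/6}$ of
$\mu_\alpha$. If this is its only eigenvalue within $d_\alpha/2$ of $\mu_\alpha$, counted with
multiplicity, we \emph{lock} the label: from now on $\Lambda_\alpha(\rho)$ denotes the eigenvalue of $M$
with this index. Otherwise we \emph{drop} the label.

All later densities are within $\eps_{Bi}$ of $\rho_{J-1}$. By \eqref{minmax} and the choice of $B$,
\begin{equation}\label{frozen}
\text{the eigenvalues near $\mu_\alpha$ move by less than $d_\alpha/10$ after the test.}
\end{equation}
This applies to the eigenvalues of the cell as well as to those of $M$. In particular, a locked
eigenvalue remains isolated by a distance at least $d_\alpha/4$.

For any later density, let $\Psi_\alpha$ be the normalized eigenfunction of $M$ for a locked label. Let
$\hat\psi_\alpha$ be $|Q|^{-1/2}\psi_\alpha$, extended by zero. By \eqref{quasi} and the spectral
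theorem, for a suitable sign both $\Psi_\alpha-\chi\hat\psi_\alpha$ and its Laplacian have norm at most
$2^{Ci^2}e^{-i^3/5}$. The elliptic estimate $\|u\|_\infty\le C(\|\Delta_gu\|+\|u\|)$ on $M$ then gives
\begin{equation}\label{true}
\|\Psi_\alpha^2-\hat\psi_\alpha^2\|_\infty\le e^{-i^3/6}.
\end{equation}

\emph{Step 4: correction.} The function $v_J$ is provided by the following lemma.

\begin{lemma}[\textbf{Simultaneous adjustment of all labels}]\label{correct}
There is a piecewise linear function $v_J$ satisfying \eqref{vJ}, supported in the $J$-discs of the
control points of stages at most $J$, such that $\Lambda_\alpha(\rho_{J-1}+v_J)=\mu_\alpha$ for all labels
of stages at most $J$ which have not been dropped.
\end{lemma}

\begin{proof}
To each such label $\alpha$, of stage $i$, attach a variable $t_\alpha$ with
$|t_\alpha|\le\eps_J^2\eps_i$. Replace every atom of $\nu_\alpha$ by a pyramid of the same mass whose
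square base is inscribed in the $J$-disc of the atom. Call the resulting function $\tilde\nu_\alpha$. For
an active cell $Q$ put $v_Q=-\sum t_\alpha\tilde\nu_\alpha$, where the sum is over its labels, and let $v$
be the sum of all $v_Q$. In the coordinates of a cell $Q$ of stage $i$,
\begin{equation}\label{vQ}
\int_{Q_0}|v_Q|\le T_i^C\eps_J^2\eps_i,\qquad\|v_Q\|_\infty\le J^2T_i^{C+2\gamma'}\eps_J^2\eps_i .
\end{equation}
The measures $\nu_\alpha$ annihilate constants. Hence $v$ satisfies \eqref{vJ}, and
$\int_\Omega|v|\le\eps_J^2$.

Set $F_\alpha(t)=\log\big(\Lambda_\alpha(\rho_{J-1}+v)/\mu_\alpha\big)$. Then $F_\alpha(0)=0$ unless
$\alpha$ is new or has just been locked. In all cases, by \eqref{new} and Step~3,
$|F_\alpha(0)|\le\frac12\eps_J^2\eps_i$. We claim that
\begin{equation}\label{brouwer}
|F_\alpha(t)-F_\alpha(0)-t_\alpha|\le\tfrac12\eps_J^2\eps_i .
\end{equation}
Granting this, the continuous map $t\mapsto t-F(t)$ sends our finite-dimensional box into itself. By
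the Brouwer theorem it has a fixed point, and there $F=0$.

To prove \eqref{brouwer}, we differentiate $\log\Lambda_\alpha(\rho_{J-1}+\sigma v)$ in
$\sigma\in[0,1]$. Let $Q$ be the cell of $\alpha$. If $\alpha$ is not locked, the derivative is
$-\int_{Q_0}v\psi_\alpha^2$ in the coordinates of $Q$. If it is locked, \eqref{true} shows that the same
expression is correct up to $e^{-i^3/6}\eps_J^2$. By Step~1, the functions $v_{Q'}$ of earlier stages
vanish on $Q$. Therefore $\int_{Q_0}|v|\le T_i^C\eps_J^2\eps_i$ by \eqref{vQ}. According to
Lemma~\ref{stab}, replacing $\psi_\alpha$ by $\phi_\alpha$ causes an error of at most
$T_i^C\eps_J^2\eps_i^2$.

It remains to compute $-\int v\phi_\alpha^2$. By Lemma~\ref{points} and \eqref{C2}, the contribution of
$v_Q$ is $t_\alpha$ up to $T_i^{C-\gamma'}\eps_J^2\eps_i$. Let $Q'\subset Q$ be an active cell of stage
$i'>i$. On $Q'$ the function $\phi_\alpha^2$ is within $T_i^C/(2i')!$ of a function annihilated by the
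measures of $Q'$. So the mean value of $v_{Q'}\phi_\alpha^2$ over $Q'$ has modulus at most
\[
T_{i'}^C\big(T_{i'}^{-\gamma'}+1/(2i')!\big)\eps_J^2\eps_{i'} .
\]
The cells of stage $i'$ are disjoint, so this also bounds their total contribution. The constants $C$ in
the last two bounds are absolute and do not depend on $\gamma'$. Taking $\gamma'\ge C+1$ and summing over
$i'$, we obtain \eqref{brouwer}.
\end{proof}

This completes the induction. By \eqref{vJ}, the densities $\rho_J$ converge uniformly to a density
$\rho$ of area $A$, with $\rho-m\in C_0(\Omega)$. We still have to show that the construction uses almost
the whole sequence.

\begin{prop}[\textbf{Almost all terms are assigned}]\label{count}
The number of labels with $\mu_\alpha\le E$ is $AE/4\pi+o(E)$ as $E\to\infty$.
\end{prop}

\begin{proof}
By \eqref{adm}, it suffices to find $AE/4\pi-o(E)$ labels in $[E,2E]$.

Fix a large integer $i$. Let $c(z)$ be obtained from $\rho_i$ by subtracting the terms of \eqref{back} of
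stages greater than $i$. This function takes values in $[1.3,1.7]$, and $\int_\Omega c\to A$ as
$i\to\infty$. The functions $v_J$ are piecewise linear. Hence $c$ is smooth outside finitely many
segments, and $\partial_y^2c\ne0$ almost everywhere by the choice of $\tau$. It follows that the open set
where $c$ is smooth and $\partial_yc\ne0$ has full measure in $\Omega$. Fix a smooth function $\vartheta$,
$0\le\vartheta\le1$, with compact support in this set. Below, the symbols $o$ and $O$ refer to
$E\to\infty$ with $i$ and $\vartheta$ fixed, while the constants $C$ do not depend on $i$ and $\vartheta$.

Call a level $\ell$ \emph{relevant} if $[E/2,4E]\subset[4^\ell L^2,4^\ell R^2]$. The stages $J$ of such
levels are $\sqrt{\log_4E}+O(1)$. By \eqref{levels}, the relevant strips are disjoint, and a point outside
them lies in a strip with $|\ell-\log_4E|=O(\log J)$. Thus they cover $\Omega$ up to a set of area
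$O(J^{-1}\log J)$. Let $\cQ$ be the set of cells of relevant levels whose centers $z_Q$ lie in
$\supp\vartheta$. Denote by $\lambda_j(Q,c)$ the Dirichlet eigenvalues of $Q$ with density $r_{Q,c}$, in
the original scale. We call the numbers $\lambda_j(Q,c(z_Q))$ \emph{ideal eigenvalues}.

We first show that they are uniformly distributed. Let $I\subset[E,2E]$ be an interval of length
comparable to $E^{1-\theta/2}$, and let $E_I\in I$. We claim that, uniformly in $I$,
\begin{equation}\label{equi}
\sum_{Q\in\cQ}\vartheta(z_Q)\,\#\{j:\ \lambda_j(Q,c(z_Q))\in I\}
=\frac{|I|}{4\pi}\Big(\int\vartheta c+o(1)\Big).
\end{equation}
By a partition of unity we may assume here that $\vartheta$ is supported in a rectangle on which
$\partial_yc\ne0$. Consider the cells of one type in one vertical column. Their centers have a common
abscissa $x$, and their ordinates form a progression with step $\pi_\ell=o(|I|/E)$. Since
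$r_{Q,c}=c+o(1)$ uniformly, the min-max principle shows that $\{c:\lambda_j(Q,c)\in I\}$ is an interval of
length $(1+o(1))c_j|I|/E_I$, where $\lambda_j(Q,c_j)=E_I$. Only $O(E|Q|)$ of these intervals meet the range
of $c(z)$. As $E|Q|\to\infty$, the Weyl law for the square gives
\[
c_j=\big(1+o(1)\big)\frac{4\pi j}{E_I|Q|}.
\]
Let $h_x$ be the density of the image of the measure $\vartheta(x,y)\,dy$ under $y\mapsto c(x,y)$. These
densities are uniformly bounded and equicontinuous. The contribution of our cells to \eqref{equi} is
\[
\frac{|I|}{\pi_\ell E_I}\sum_j\big(c_jh_x(c_j)+o(1)\big)
=\frac{|I|\,|Q|}{4\pi\,\pi_\ell}\Big(\int\vartheta(x,y)c(x,y)\,dy+o(1)\Big).
\]
A column has width $2^{-\ell}$ and contains $2^\ell\pi_\ell$ types. Summing over the types and the columns
we obtain \eqref{equi}.

Next, call a cell $Q\in\cQ$, of level $\ell$ and stage $J$, \emph{exceptional} in the following three
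cases.

(a) A projection of $Q$ meets a slot, or the interval carrying a bump, of a level at most $\ell/2$ and of a
stage greater than $i$. These intervals are longer than $2^{-\ell}$. So the total area of such cells is at
most $C\sum_{i'>i}i'(1/D_{i'}+1/T_{i'})\le C/i$.

(b) $Q$ meets the $\max(i,i')$-disc of a control point of a stage $i'<J$. A cell of stage $i'$ has at most
$CR_{i'}^2$ control points. So the total area of such cells is at most
\[
C\sum_{i'<J}R_{i'}^2\big(i^{-2}T_{i'}^{-2\gamma'}+4^{i'-J}T_{i'}^{-2}\big)\le Ci^{-2}+o(1).
\]

(c) There is no point $z$ in the dyadic square of side $\pi_\ell$ containing $Q$ for which $r_{Q,c(z)}$ is
a model. Near $\supp\vartheta$, on each vertical line, the preimage under $c$ of a set of measure $\sigma$
has measure $O(\sigma)$. Averaging over the types and using Lemma~\ref{most}, we see that such cells have
area $o(1/J)$ in each strip. Their total area is therefore $o(1)$.

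On a cell which is not exceptional, $\rho_{J-1}=c(z)+\bar a_\ell(x)+\bar b_\ell(y)$. This function is within
$O(\pi_\ell)\le\eps_J$ of a model, and the cell meets no earlier $J$-disc. Hence the cell is active. Its
Dirichlet eigenvalues for $\rho_{J-1}$ differ from the ideal ones by a factor $1+O(2^{-\ell})$, which is
negligible compared with the relative length of a bin. By \eqref{noninner} and Step~1, all but
$CE|Q|/J+J^{10}=o(E|Q|)$ of those in $[E,2E]$ belong to candidates. An exceptional cell has at most $CE|Q|$
ideal eigenvalues in $[E,2E]$.

Apply \eqref{equi} to each bin in $[E,2E]$, shortened at both ends by the fraction $1/i$ of its length. The
number of labels in a bin is the smaller of the number of candidates falling into it and the number
\eqref{bin}. Summing over the bins, we find at least
\[
\frac E{4\pi}\min\Big(A,\int\vartheta c\Big)-\frac{CE}i-o(E)
\]
labels in $[E,2E]$. Now let $\vartheta$ increase to $1$, and then let $i\to\infty$.
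\end{proof}

\section{Summary of results}

We can now state the main theorem and two consequences.

\begin{theorem}[\textbf{Prescribing the spectrum up to density zero}]\label{main}
Let $(M,g)$ be a compact connected smooth Riemannian surface of area $A$, closed or with the Dirichlet
condition on the boundary. Let $(\mu_n)$ be a real sequence such that, for some $\theta,K,c_0>0$,
\[
\mu_n=\frac{4\pi n}A+O(n^{1-\theta}),\qquad\mu_{n+1}-\mu_n\ge c_0n^{-K}.
\]
Then for every $\eps>0$ there is a positive continuous function $w$ on $M$ with $|w-1|<\eps$, such that the
metric $wg$ has area $A$ and its spectrum agrees with $(\mu_n)$ up to density zero.
\end{theorem}

\begin{proof}
Take $w=\rho/m$ in $\Omega$ and $w=1$ elsewhere, where $\rho$ is the limit density of
Section~\ref{sec-con}. If $J_0$ is large and $\tau$ is small, then $|w-1|<\eps$.

Every label is eventually locked or dropped. If $\alpha$ is locked, then $\mu_\alpha$ is an eigenvalue of
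$M$ with a fixed index for all later densities $\rho_J$. By \eqref{minmax} it is an eigenvalue of $wg$. If
$\alpha$ is dropped, then by \eqref{frozen} the metric $wg$ has at least two eigenvalues in
$(\mu_\alpha-d_\alpha,\mu_\alpha+d_\alpha)$. These intervals are disjoint. Hence the Weyl law for $wg$ gives
\[
\#\{\text{labels with }\mu_\alpha\le E\}+\#\{\text{dropped labels with }\mu_\alpha\le E\}
\le\frac{AE}{4\pi}+o(E).
\]
By Proposition~\ref{count}, the second term is $o(E)$. So the values of the locked labels form a
subsequence of density one both in $(\mu_n)$ and in the spectrum of $wg$.
\end{proof}

\begin{theorem}[\textbf{Isospectrality up to density zero}]\label{iso}
Any two surfaces as in Theorem~\ref{main} with the same area $A$ admit arbitrarily small continuous
conformal changes of the metrics after which their spectra agree up to density zero. Almost all
eigenvalues of both can be made equal to the terms of the progression $4\pi n/A$.
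\end{theorem}

\begin{proof}
Apply Theorem~\ref{main} to both surfaces with the first sequence of Example~\ref{ex-adm}.
\end{proof}

The \emph{limiting spacing distribution} of a metric of area $A$ is the weak limit, if it exists, of the
empirical distributions of the numbers $A(\lambda_{n+1}-\lambda_n)/4\pi$, $n\le N$, as $N\to\infty$.

\begin{theorem}[\textbf{All possible level spacing laws}]\label{spacing}
A probability measure on $[0,\infty)$ is the limiting spacing distribution of a continuous metric on $M$
if and only if its mean is at most $1$. In this case the metric can be chosen conformal and arbitrarily
close to $g$. In particular, this applies to the Poisson law and to the spacing laws of the Gaussian
orthogonal, unitary and symplectic ensembles.
\end{theorem}

\begin{proof}
The condition is necessary by the Weyl law and the Fatou lemma. Conversely, let the mean be at most $1$.
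For $j\ge2$ let $s_1,\dots,s_{j-1}$ be the quantiles of orders $1/j,\dots,(j-1)/j$. Their sum is at most
$j$. Take the numbers $(1-1/j)s_k+1/j$ and append one more number so that the sum equals $j$. All $j$
numbers are at least $1/j$, and their empirical distributions converge to the given measure.

Write these blocks one after another, and let $A\mu_n/4\pi$ be the partial sums. Then \eqref{adm} holds
with $\theta=K=1/2$, and the spacings of $(\mu_n)$ have the required distribution. Deleting or inserting
one term affects at most two spacings, so Theorem~\ref{main} completes the proof.
\end{proof}

\begin{rem}\label{limits}
The Weyl asymptotics in Theorem~\ref{main} is necessary. Some exceptions must also be allowed, because by
\eqref{minmax} each eigenvalue of $wg$ is close in ratio to the corresponding eigenvalue of $g$. We do not
know whether the remainder and gap conditions can be removed, or for which sequences the exceptional set can
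be made finite. Our metrics are only shown to be continuous. Accordingly, the results do not decide Yau's
question for homogeneous planar domains, or the conjectures of \cite{BT,BGS} for smooth systems.
\end{rem}

\appendix

\section{Construction of the mirrors}\label{app-a}

This appendix contains the proof of Lemma~\ref{mirror}. Take disjoint intervals of length $\delta^{-4}$,
separated by unit gaps: one for each $p>0$ with $p^2\in\delta^4\ZZ\cap[\delta/3,17]$, and one more. On the
interval corresponding to $p$ put $f_\delta=\delta^2\sin2px$, and on the last one put $f_\delta=-\delta$.
Interpolate smoothly in the gaps and at the two ends. For small $\delta$ everything fits into
$(0,\delta^{-9})$.

Given a solution $X$, we will find on one of these intervals two functions $N$ and $\Phi$ such that $N$ is
comparable to $X^2+X'^2$ within a factor $C/\delta$, and
\begin{equation}\label{lyap}
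|\Phi|\le2N,\qquad\Phi'\ge\delta^2N/20 .
\end{equation}
This suffices. Indeed, \eqref{lyap} gives $\Phi'\ge\delta^2|\Phi|/40$. Thus a positive value of $\Phi$ grows
exponentially to the right, and a negative one grows in modulus to the left. On the middle third of the
interval we get $|\Phi|\le2\exp(-\delta^{-2}/120)\max N$. Integrating the second inequality in \eqref{lyap}
over that third, we obtain $\min N\le C\exp(-\delta^{-2}/120)\max N$, which implies the lemma.

If $s\le\delta/2$, we use the last interval. There $\lambda f_\delta+s+q\le-\delta/4$, and \eqref{lyap}
holds with $N=X^2+X'^2$ and $\Phi=XX'$.

If $s>\delta/2$, choose $p$ with $|p^2-s|\le\delta^4$. On the corresponding interval $X''+p^2X=-kX$, where
$k(x)=\lambda\delta^2\sin2px+O(\delta^4)$. Define $u,v$ by
\[
X=u\cos px+v\sin px,\qquad X'=p\,(v\cos px-u\sin px),
\]
and put $N=u^2+v^2$. Then $u'=p^{-1}kX\sin px$ and $v'=-p^{-1}kX\cos px$, so that
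\[
(u^2-v^2)'=p^{-1}k\,(N\sin2px+2uv).
\]
We remove the oscillating terms by setting
\[
\Phi=u^2-v^2+\frac{\lambda\delta^2}{p^2}\Big(\frac N8\sin4px+uv\cos2px\Big).
\]
Since $\delta^2/p^2\le3\delta$, we have $|\Phi|\le2N$, and differentiation gives
\[
\Phi'=\frac{\lambda\delta^2}{2p}\,N\big(1+O(\delta)\big).
\]
This proves \eqref{lyap}.

\section{Probability of close eigenvalues}\label{app-b}

Here we prove Lemma~\ref{split}. Equip $H^1_0(Q_0)$ with the norm $\|\nabla u\|$. The form $\int ru^2$
defines a compact operator with eigenvalues $1/\kappa_j$, which depends affinely on the coefficients of the
combs. For a bump $f$, in the variable $x$ or $y$, write $f[u]=\int fu^2/\|\nabla u\|^2$.

We start with a general estimate. Let $\sigma,G>0$ and fix a bump $f$. Consider the event that the spectral
subspace of $H$ for some interval of length at most $G$ in $[1,2T^2]$ contains vectors $u_\pm$ with
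$f[u_+]-f[u_-]\ge\sigma$. We claim that
\begin{equation}\label{convex}
\text{this event has probability at most }CT^4G/\sigma^2 .
\end{equation}
Fix all coefficients except the coefficient $\omega$ of $f$, and let $F_n(\omega)$ be the sum of the $n$
largest eigenvalues of the compact operator. By the Ky Fan principle \cite{Fan}, $F_n$ is the supremum of
its traces on $n$-dimensional subspaces. So $F_n$ is convex on $\RR$, with Lipschitz constant at most $n$.
Suppose the event occurs, and let $\kappa_n$ be the lowest eigenvalue in the interval. Use as trial spaces
the spans of the first $n-1$ eigenfunctions and of $u_\pm$. With $h=4G/\sigma$ we get
\[
F_n(\omega+h)+F_n(\omega-h)-2F_n(\omega)\ge h\sigma-2G=2G .
\]
The left-hand side is always non-negative, and its integral over $\omega\in[0,1]$ is at most $2nh^2$. The
Chebyshev inequality and summation over $n\le CT^2$ give \eqref{convex}.

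We choose four numbers $h_1=T^{-\gamma_1}$, $G_1$, $h_2=T^{-\gamma_2}$, $G_2=T^{-\gamma}$ in this order,
each being a sufficiently large power of $1/T$. If \eqref{gap} fails, there are eigenfunctions $XY$ and
$X_1Y_1$, orthogonal in $L^2(Q_0,r)$, with parameters $(\kappa,s)$ and $(\kappa_1,s_1)$ such that
$\kappa\le T^2$ and $|\kappa-\kappa_1|\le G_2$. (Until the end of the proof, $\kappa_1$ denotes the
eigenvalue of $X_1Y_1$.) We take all four factors of unit $L^2$-norm and distinguish two cases.

\emph{Case 1: $|s-s_1|\le G_1$.} Since $1\le r\le2$, orthogonality implies
$|\langle X,X_1\rangle\langle Y,Y_1\rangle|\le2^{-1/2}$. By symmetry we may assume
$|\langle X,X_1\rangle|\le2^{-1/4}$. Then every unit vector $X_2$ in the span of $X$ and $X_1$ has bounded
coefficients. By \eqref{sep} and \eqref{C2},
\[
\|X_2\|_{C^1}\le T^C,\qquad\|(H-\kappa)X_2Y\|\le CG_1 .
\]
Let $f$ be the bump of step $h_1$ nearest to a maximum point of $|X|$, and choose $X_2$ vanishing at its
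center. If $\gamma_1$ is large, then $|X|\ge1/2$ and $|X_2|\le T^{-2}$ on $\supp f$. Hence
$f[XY]-f[X_2Y]\ge T^{-3}\int f$.

Project $XY$ and $X_2Y$ onto the spectral subspace for $[\kappa-G_1^{1/2},\kappa+G_1^{1/2}]$. They change
by at most $T^CG_1^{1/2}$ in $H^1_0$, so for small $G_1$ the difference remains at least
$\sigma_1=T^{-6}h_1$. By \eqref{convex}, summed over the bumps, the probability of this case is at most
$CT^4G_1^{1/2}/(h_1\sigma_1^2)$. We choose $G_1$ so that this is less than $1/(2T)$.

\emph{Case 2: $|s-s_1|>G_1$.} Put $U=X/\|\nabla(XY)\|$ and $U_1=X_1/\|\nabla(X_1Y_1)\|$. By \eqref{C2},
$|U|\ge1/(4T)$ on some interval $I$ of length $T^{-C}$. We claim that $\eta=\max_I|U^2-U_1^2|$ is at least
$T^{-C}G_1$. We may assume $\eta\le T^{-3}$. After changing signs we then have $U,U_1\ge1/(8T)$ and
$|U-U_1|\le4T\eta$ on $I$. Take a non-negative $\chi\in C_c^\infty(I)$ with $\int\chi=1$ and
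$\|\chi\|_{C^2}\le T^C$. By \eqref{sep},
\[
\int(U-U_1)\big(\chi''+(\kappa a+s)\chi\big)=\int\big((\kappa_1-\kappa)a+s_1-s\big)U_1\chi .
\]
The modulus of the left-hand side is at most $T^C\eta$. If $G_2\le G_1/4$, that of the right-hand side is at
least $G_1/(16T)$. This proves the claim.

Take $h_2$ so small that $|U^2-U_1^2|\ge\eta/2$ on the support of some bump $f$ of step $h_2$, with a
constant sign there. This is possible by \eqref{C2}. Then
\[
\big|f[XY]-f[X_1Y_1]\big|=\Big|\int f\,(U^2-U_1^2)\Big|\ge\sigma_2:=T^{-C}G_1h_2 .
\]
By \eqref{convex}, the probability of this case is at most $CT^4G_2/(h_2\sigma_2^2)$. This is less than
$1/(2T)$ for large $\gamma$, and the lemma follows.

\end{document}
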